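\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{float}
\usepackage{indentfirst}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{A short proof of the characterization of split digraphs with a strong arc decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \textbf{strong arc decomposition} divides the arcs of a digraph between two strong spanning subdigraphs. Ai, He, Li, Qin and Wang determined which 2-arc-strong split digraphs have one. We give a short proof of their theorem, with the full list of exceptions. Their analysis of the semicomplete part is replaced by one uncrossing lemma and an extremal choice of a subdigraph. The only result on decompositions that we assume is the theorem for semicomplete multi-digraphs [Bang-Jensen, Gutin and Yeo, J. Graph Theory, 2020], on which the original proof also rests.
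\end{abstract}

\section{Introduction}

Our notation is collected in Section~\ref{sec:pre}, and undefined terms are as in \cite{BG}.

A (multi-)digraph has a \textbf{strong arc decomposition} if its arcs can be colored red and blue so that each color forms a strong spanning subdigraph. For this it must be 2-arc-strong. The condition is not sufficient, as is shown by the digraph $S_4$ with vertices $0,1,2,3$ and arcs
\[
01,\ 12,\ 23,\ 30,\qquad 02,\ 20,\ 13,\ 31.
\]
Bang-Jensen and Yeo found that there is no other semicomplete example.

\begin{theorem}\cite{BY}
Every 2-arc-strong semicomplete digraph other than $S_4$ has a strong arc decomposition.
\end{theorem}

Bang-Jensen, Gutin and Yeo allowed parallel arcs. We need the following part of their result.

\begin{theorem}\cite[Theorem 3.3]{BGY}\label{thm:multi}
A 2-arc-strong semicomplete multi-digraph has a strong arc decomposition unless it is $S_4$ or arises from $S_4$ by adding parallel copies of its arcs.
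\end{theorem}

The exceptions listed in \cite{BGY}, and those in the slightly longer list of \cite{AHLQW}, all have this form. We never need to know which multi-digraphs of this form are exceptional.

Characterizations are also known for locally semicomplete digraphs \cite{BH} and semicomplete compositions \cite{BGY}. Bang-Jensen and Wang began the study of split digraphs $D=(V_1,V_2;A)$, in which $V_1$ is independent and $D[V_2]$ is semicomplete.

\begin{theorem}\cite{BW}
A 2-arc-strong split digraph in which all vertices of $V_1$ have in-degree and out-degree at least three has a strong arc decomposition.
\end{theorem}

Ai, He, Li, Qin and Wang \cite{AHLQW} removed the degree condition and found all the exceptions. These come from two local configurations and one finite family. We say that $D$ \emph{contains} (O1) or (O2) if it has distinct vertices whose neighborhoods in $D$ are as follows.
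\begin{enumerate}[(O1)]
\item Vertices $a,c,t$ with
\[
N^+(a)=\{c,t\},\quad N^+(c)=\{t,y\},\quad N^-(t)=\{a,c\},\quad N^+(t)=\{a,b\},
\]
where $b,y\notin\{a,c,t\}$.
\item Vertices $a,c,e,t,s$ with
\begin{gather*}
N^+(a)=\{c,t\},\quad N^+(c)=\{e,t,s\},\quad N^+(e)=\{a,s\},\\
N^-(t)=\{a,c\},\quad N^+(t)=\{a,b\},\quad N^-(s)=\{c,e\},\quad N^+(s)=\{c,b'\},
\end{gather*}
where $b,b'\notin\{a,c,e,t,s\}$.
\end{enumerate}
The finite family $\mathcal E$ consists of
\begin{itemize}
\item $S_4$;
\item $S_4-02$ together with a new vertex $u$ of any type in Table~\ref{tab:types};
\item $S_4-02-31$ together with two new vertices $u,v$ of any types in Table~\ref{tab:types}, provided that if one of them has type (v), then the other has type (iii).
\end{itemize}

\begin{table}[H]
\centering
\begin{tabular}{c|cc|cc}
type & $N^-(u)$ & $N^+(u)$ & $N^-(v)$ & $N^+(v)$\\ \hline
(i)   & $0,2$     & $0,2$     & $1,3$     & $1,3$\\
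(ii)  & $0,2$     & $1,2$     & $0,3$     & $1,3$\\
(iii) & $0,1$     & $0,2$     & $1,3$     & $0,1$\\
(iv)  & $0,2$     & $2,3,[0]$ & $2,3,[1]$ & $1,3$\\
(v)   & $0,3,[2]$ & $0,2$     & $1,3$     & $1,2,[3]$
\end{tabular}
\caption{The types of $u$ and $v$. A neighbor in brackets is optional.}\label{tab:types}
\end{table}

\begin{theorem}\cite{AHLQW}\label{thm:main}
A 2-arc-strong split digraph $D$ has a strong arc decomposition if and only if neither $D$ nor its reverse contains (O1) or (O2), and $D$ is not isomorphic to a member of $\mathcal E$.
\end{theorem}

Here (O1) and (O2) are the configurations in the two counterexample lemmas of \cite{AHLQW}. There (O2) is stated with $t,s\in V_1$ and with $acea$ the terminal strong component of $D[V_2]$, which is also the form in which our proof finds it. The family $\mathcal E$ is closed under reversal. It is the list in the appendix of \cite{AHLQW}, whose vertices $v_1,v_2,v_3,v_4,a,b$ are our $1,2,3,0,u,v$.

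The purpose of this paper is a short proof of Theorem~\ref{thm:main}. The proof in \cite{AHLQW}, the only one we know of, starts from two paths across the strong components and nice decompositions of $D[V_2]$. It modifies them by some twenty procedures, and then shows that the procedures terminate and that their auxiliary arcs can be removed. We need no structure theory for $D[V_2]$. We delete arcs at $V_1$ as long as every cut separating $V_2$ keeps two arcs. Two remaining arcs into the same vertex of $V_1$ then either form a cut or have tails of out-degree two (Lemma~\ref{lem:fork}). By induction, this yields a coloring in which both colors connect $V_2$. After that, either a decomposition can be written down directly, or at most two vertices of $V_1$ need a local repair.

Several ingredients have earlier sources. Reducing to Theorem~\ref{thm:multi} by splitting off is the method of \cite{BW}. Lemma~\ref{lem:extend} is a version of the pending decompositions of \cite{AHLQW}. Tying two vertices of small out-degree together and then redistributing the arcs that enter them is an idea used in \cite{BGY} and \cite{AHLQW}. Uncrossing tight sets is the standard technique behind splitting theorems such as Mader's \cite{Mader}. Zhou, Bang-Jensen and Gao \cite[Lemma 3.1]{ZBG} recently applied it to a minimal set of arcs entering a vertex of a dense digraph, under degree conditions which exclude the small tight sets that matter here.

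\section{Preliminaries}\label{sec:pre}

Digraphs have no loops or parallel arcs. In a \emph{split multi-digraph} $(V_1,V_2;A)$ we allow parallel arcs inside $V_2$ only, and $V_1$ may be empty. The \emph{reverse} of a digraph is obtained by reversing all arcs. We write $X+x$ and $X-x$ for $X\cup\{x\}$ and $X\setminus\{x\}$. Let $d^+(X)$ be the number of arcs leaving $X$, and let $d(X,Y)$ be the number of arcs between $X\setminus Y$ and $Y\setminus X$, in either direction. Counting the contribution of each arc gives the standard identity
\begin{equation}\label{eq:sub}
d^+(X)+d^+(Y)=d^+(X\cap Y)+d^+(X\cup Y)+d(X,Y).
\end{equation}

The statement of Theorem~\ref{thm:main} does not involve the partition of $D$. Moving a vertex to $V_2$ if necessary, we therefore assume for the digraph $D$ of the theorem that
\begin{equation}\label{eq:max}
\text{no vertex of $V_1$ is adjacent to all vertices of $V_2$.}
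\end{equation}

\subsection{Extending a partial coloring}

A vertex set is \emph{separating} if it contains some but not all vertices of $V_2$. A \emph{coloring} makes some arcs red and some others blue, and may leave arcs uncolored. It is \emph{connecting} if every vertex of $V_2$ reaches every other one by a red path and by a blue path. In that case arcs of both colors leave every separating set.

A vertex $t\in V_1$ is \emph{in-bad} if the arcs entering it are all red or all blue, and \emph{out-bad} if the same holds for the arcs leaving it. It is \emph{safe} if it is neither.

\begin{lemma}\label{lem:extend}
If a 2-arc-strong split digraph has a connecting coloring in which all vertices of $V_1$ are safe, then it has a strong arc decomposition.
\end{lemma}

\begin{proof}
Each $t\in V_1$ has at least two in-arcs and two out-arcs. Since $t$ is safe, its uncolored arcs can be colored so that it has an in-arc and an out-arc of each color. These choices do not interfere, because $V_1$ is independent. Color the remaining arcs arbitrarily.
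\end{proof}

\subsection{The two obstructions}

\begin{lemma}\cite{AHLQW}\label{lem:obs}
If $D$ or its reverse contains (O1) or (O2), then $D$ has no strong arc decomposition.
\end{lemma}

\begin{proof}
By symmetry, let $D$ contain the configuration. Suppose that $D$ has a decomposition. Whenever exactly two arcs leave, or enter, a vertex set, their colors differ.

In (O1), consider the cyclic sequence $ac,at,ct,cy,tb$. Its consecutive pairs are the arcs leaving $a$, entering $t$, leaving $c$, leaving $\{a,c,t\}$ and leaving $\{a,t\}$. So the colors alternate around a cycle of length five, which is impossible.

In (O2), let $at$ be red, so that $ac$ and $ct$ are blue. The sets $\{a,t\}$ and $\{a,c,e,t,s\}$ show that $tb$ is red and $sb'$ is blue. The sets $\{c,s\}$ and $\{c,e,s\}$ now show that $ce$ and $ea$ are red. Hence $es$ is blue and $cs$ is red. But then all the arcs $tb,ce,cs$ leaving $\{a,c,t\}$ are red.
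\end{proof}

Call a split multi-digraph $G$ \emph{$S_4$-like} if $V_2$ can be labeled $0,1,2,3$ so that every arc of $G[V_2]$ is a copy of an arc of $S_4$, and for every arc $ij$ of $S_4$, either $ij$ or a path $itj$ with $t\in V_1$ is in $G$. This property is invariant under reversal.

The appendix shows that no member of $\mathcal E$ has a decomposition, and it proves sufficiency in Theorem~\ref{thm:main} when $|V_2|\le3$ or $D$ is $S_4$-like. The next section proves sufficiency in all other cases.

\section{Proof of Theorem~\ref{thm:main} when $|V_2|\geq4$}

Throughout this section $|V_2|\ge4$.

\subsection{Minimal frames}

\begin{definition}
A \emph{frame} is a split multi-digraph in which at least two arcs leave every separating set. A separating set left by exactly two arcs is \emph{tight}. A frame is \emph{minimal} if no arc with an end in $V_1$ can be deleted, that is, if each such arc leaves a tight set.
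\end{definition}

The reverse of a (minimal) frame is a (minimal) frame.

\begin{observation}\label{obs:tight}
\begin{enumerate}[(i)]
\item If $X$ is tight and $t\in V_1\setminus X$, then $t$ has at least as many out-neighbors outside $X$ as in-neighbors in $X$.
\item In a minimal frame, the arcs leaving a vertex $x\in V_2$ extend to $d^+(x)$ arc-disjoint paths of length at most two from $x$ to $V_2-x$.
\end{enumerate}
\end{observation}

\begin{proof}
Part (i) says that $d^+(X+t)\ge d^+(X)$. For (ii), an arc $xs$ with $s\in V_1$ leaves a tight set, so by (i) the vertex $s$ has an out-neighbor other than $x$.
\end{proof}

\begin{definition}
In a minimal frame, two arcs $at,ct$ entering a vertex $t\in V_1$ form an \emph{in-fork} if no tight set is left by both. Two arcs leaving $t$ form an \emph{out-fork} under the same condition.
\end{definition}

Out-forks are the in-forks of the reverse frame. The next lemma is the key to the proof.

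\begin{lemma}\label{lem:fork}
Let $at,ct$ be an in-fork of a minimal frame $G$, and let $x\in\{a,c\}$.
\begin{enumerate}[(i)]
\item Every tight set left by $xt$ meets $V_2$ in $x$ alone.
\item Up to exchanging $a$ and $c$, the arcs leaving $a$ are $ac,at$ and the arcs leaving $c$ are $ct,cy$, for some $y\notin\{a,t\}$.
\item Let $s\in V_1$ with $xs\notin A(G)$, and let $s'\in V_2-x$. Deleting $xt$ and adding $xs$ and (if absent) $ss'$ gives a frame.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $X$ and $Y$ be any tight sets left by $at$ and $ct$, respectively. Then $a\in X\setminus Y$ and $c\in Y\setminus X$, so $d(X,Y)\ge1$. Both arcs leave $X\cup Y$, so \eqref{eq:sub} gives $d^+(X\cap Y)\le1$ and $d(X,Y)\le2$. Thus $X\cap Y$ is not separating, and so it misses $V_2$. As $G[V_2]$ is semicomplete,
\[
|X\cap V_2|\cdot|Y\cap V_2|\le d(X,Y)\le2.
\]
Hence $X\cup Y$ has at most three vertices in $V_2$ and is separating. It is not tight, since both $at$ and $ct$ leave it. Now \eqref{eq:sub} gives $d(X,Y)=1$.

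This proves (i), and shows that exactly one arc joins $a$ and $c$, say $ac$. By Observation~\ref{obs:tight}(ii), $d^+(a)\le d^+(X)=2$ and $d^+(c)\le d^+(Y)=2$. This proves (ii).

For (iii), by (i) we need only check sets that meet $V_2$ in $x$ alone. The new digraph has two arc-disjoint paths from $x$ to $V_2-x$, namely $xss'$ and the extension of the arc of $G$ other than $xt$ that leaves $x$.
\end{proof}

We always name the vertices of an in-fork as in (ii), and put $W=V_2\setminus\{a,c\}$. Then
\begin{equation}\label{eq:dom}
\text{every vertex of $W$ dominates $a$, and every vertex of $W-y$ dominates $c$.}
\end{equation}

\subsection{Connecting $V_2$ in both colors}

The arcs in \eqref{eq:dom} let us reattach $a$ and $c$ in either of two ways.

\begin{lemma}\label{lem:recolor}
Let $H$ be a split multi-digraph with arcs $ac,at,ct,cy$, where $a,c\in V_2$, $t\in V_1$ and $y\notin\{a,t\}$, and suppose that \eqref{eq:dom} holds for $W=V_2\setminus\{a,c\}$. Let $H-\{a,c\}$ be colored so that every vertex of $W$ is reached from $t$ in red and from $y$ in blue. In each of the following cases, the arcs from $W$ to $\{a,c\}$ can be colored so that the result is connecting.
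\begin{enumerate}[(i)]
\item We color $at,ct$ red and $ac,cy$ blue.
\item We have $|V_2|\ge5$ and an uncolored arc $tw$ with $w\in W$, and we color $ac,ct$ red and $at,tw,cy$ blue.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $p\in W-y$, with $p\ne w$ in case (ii). Color $pc$ red and $pa$ blue. For $q\in W-p$, color $qa$ red and, if $q\ne y$, color $qc$ blue.

In red, both $a$ and $c$ reach $t$ and hence all of $W$. Every vertex of $W$ sends a red arc to $\{a,c\}$, and both $a$ and $c$ receive one from $W$. So red connects $V_2$.

In blue, $c$ reaches $y$, hence all of $W$, and hence $a$. It remains to see that every vertex of $V_2$ reaches $c$. The vertices of $W\setminus\{p,y\}$ do so directly. In case (i), $pac$ is blue and $y$ reaches $p$. In case (ii), $W\setminus\{p,y\}$ is nonempty, so $y$ reaches $c$; and the blue path $patw$ ends in $W-p$.
\end{proof}

\begin{lemma}\label{lem:connect}
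Every frame $G$ that is not $S_4$-like has a connecting coloring.
\end{lemma}

\begin{proof}
We use induction on the number of arcs with an end in $V_1$. If there are none, apply Theorem~\ref{thm:multi} to $G[V_2]$. Deleting such an arc cannot make $G$ $S_4$-like, so we may assume that $G$ is minimal.

Suppose that $G$ has an in-fork $at,ct$. Replace $ct$ by a new arc $ca$. By Lemma~\ref{lem:fork}(i) the result $G'$ is a frame. It is not $S_4$-like, because $a$ now has at least three in-neighbors in $V_2$. So $G'$ has a connecting coloring. Only $at$ and $cy$ leave $\{a,c\}$ in $G'$, so we may assume that $at$ is red and $cy$ is blue. Then, within $G'-\{a,c\}=G-\{a,c\}$, all of $W$ is reached from $t$ in red and from $y$ in blue. Lemma~\ref{lem:recolor}(i) gives a connecting coloring of $G$.

By symmetry, we may now assume that $G$ has no fork of either kind. Let $t\in V_1$ be incident with an arc. We shall pair the in-arcs of $t$ with its out-arcs and \emph{split off} each pair $xt,tz$, that is, replace it by a new arc $xz$, so that the result $G'$ is a frame. This suffices: $G'$ is not $S_4$-like since $G$ is not, and a connecting coloring of $G'$ gives one of $G$ when each path $xtz$ takes the color of its arc $xz$.

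By Observation~\ref{obs:tight}(ii) and its reverse, $t$ has both an in-arc and an out-arc. If it has just one of each, they do not form a 2-cycle, and splitting them off gives a frame. So assume by symmetry that $t$ has two in-arcs $at,ct$, and let $X$ be a tight set left by both. If there were a third in-arc $et$, we could take a tight set $Y$ left by $at$ and $et$. Then $X\cap Y$ would be separating and $d^+(X\cup Y)\ge3$, contrary to \eqref{eq:sub}. Thus $d^-(t)=2$. By Observation~\ref{obs:tight}(i), $t$ has two out-neighbors $b,b'\notin X$, and the reverse of the preceding argument gives $d^+(t)=2$.

Split off the two pairs to obtain arcs $ab$ and $cb'$, and let $Y$ be a separating set with $t\notin Y$. Unless $Y\cap\{a,b,c,b'\}$ is $\{a,b\}$ or $\{c,b'\}$, we have
\[
d^+_{G'}(Y)=\min\{d^+_G(Y),\,d^+_G(Y+t)\}\ge2.
\]
In those two cases, $X\cap Y$ and $X\cup Y$ are separating, and $d_G(X,Y)\ge1$ because both $X\setminus Y$ and $Y\setminus X$ meet $V_2$. So \eqref{eq:sub} gives $d^+_G(Y)\ge3$, and $d^+_{G'}(Y)=d^+_G(Y)-1\ge2$. Hence $G'$ is a frame.
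\end{proof}

\subsection{Choosing the frame}

From now on, $D$ is a 2-arc-strong split digraph that satisfies \eqref{eq:max} and is not $S_4$-like, and neither $D$ nor its reverse contains (O1) or (O2). Neighborhoods without a subscript are taken in $D$. A \emph{frame of $D$} is a spanning subdigraph of $D$ that contains $D[V_2]$ and is a frame; $D$ itself is one. No frame of $D$ is $S_4$-like.

Let $L$ and $U$ be the sets of vertices of $V_2$ whose out-degree, respectively in-degree, in $D[V_2]$ is at most one. They are disjoint because $|V_2|\ge4$. By Lemma~\ref{lem:fork}(ii), the tails of an in-fork lie in $L$ and the heads of an out-fork lie in $U$.

Call $t\in V_1$ \emph{in-rigid on the arc $ac$} of $D[L]$ if $N^-(t)=\{a,c\}$ and $N^+(t)=\{a,b\}$ for some $b\notin\{a,c\}$. It is \emph{intact} in a frame of $D$ that contains both $at$ and $ct$. Define \emph{out-rigid} vertices, and when they are intact, by reversal. Both out-neighbors of an out-rigid vertex lie in $U$, so no vertex is rigid in both senses. Choose a frame $G$ of $D$ that has
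\begin{enumerate}[(C1)]
\item as few intact rigid vertices as possible;
\item subject to (C1), as few arcs as possible;
\item subject to both, as few vertices $t\in V_1$ with $d^-_G(t)+d^+_G(t)=3$ as possible.
\end{enumerate}
Then $G$ is minimal. The three conditions are invariant under reversal.

\begin{lemma}\label{lem:rigid}
If $t$ is in-rigid on $ac$ and intact in $G$, then $N^+_G(c)=\{t,s\}$ for another vertex $s$ that is in-rigid on $ac$.
\end{lemma}

\begin{proof}
By Observation~\ref{obs:tight}(i), the two in-arcs of an intact in-rigid vertex form an in-fork in any minimal frame of $D$. We first prove the following.

\begin{claim}\label{clm:exchange}
Let $F$ be a minimal frame of $D$ satisfying (C1), let $r$ be an in-rigid vertex that is intact in $F$, and let $xs\in A(D)\setminus A(F)$ with $x\in N^-(r)$. Then $s$ is in-rigid and its other in-arc lies in $F$. Moreover, $s$ is intact in a minimal frame of $D$ that satisfies (C1) and has no arc from $V_2$ to $V_1$ outside $F-xr+xs$.
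\end{claim}

\begin{proof}
Note that $s\in V_1$. Choose $s'\in N^+(s)-x$, with $ss'\in A(F)$ if possible. By Lemma~\ref{lem:fork}(iii), $F-xr+xs+ss'$ is a frame of $D$. Let $F'$ be a minimal frame of $D$ inside it. Since $r$ is not intact in $F'$, (C1) implies that $s$ is intact in $F'$ but not in $F$, and that $F'$ satisfies (C1). If $s$ were out-rigid, then $x\notin N^+(s)$, and by the choice of $s'$ the frame $F'$ could contain both out-arcs of $s$ only if $F$ did. So $s$ is in-rigid, and the claim follows.
\end{proof}

By Lemma~\ref{lem:fork}(ii), $N^+_G(a)=\{c,t\}$ and $N^+_G(c)=\{t,y\}$ with $y\ne a$. As $D$ does not contain (O1), there is an arc $xs\in A(D)\setminus A(G)$ with $x\in\{a,c\}$. By Claim~\ref{clm:exchange}, $s$ is in-rigid and its other in-arc $es$ lies in $G$. If $e\in\{a,c\}$, then $e=c$ and $y=s$, and we are done.

Otherwise $e\in L\cap W$, so \eqref{eq:dom} gives $ea\in A(D)$ and $y=e$. Thus $L$ induces the 3-cycle $acea$ and sends no arc to $V_2\setminus L$. Let $F'$ be the second frame provided by Claim~\ref{clm:exchange}. In $F'$ the arcs $xs,es$ form an in-fork, so $x$ and $e$ have out-degree two, while the third vertex of $L$ has no out-neighbor in $V_1$ other than $t$. So in $F'$ all arcs from $L$ to $V_1$ end in $\{s,t\}$. Claim~\ref{clm:exchange}, applied to $F'$ and $s$, now shows that $N^+(e)\cap V_1\subseteq\{s,t\}$. Therefore in $G$, too, all arcs from $L$ to $V_1$ end in $\{s,t\}$. Applying Claim~\ref{clm:exchange} to $G$ and $t$, we see that the same holds in $D$.

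So $s$ and $t$ are in-rigid on two different arcs of the 3-cycle, and they are its only out-neighbors. Two arcs leave $L\cup\{s,t\}$, so each of $s,t$ has an out-neighbor outside $L$. This is (O2), a contradiction.
\end{proof}

\subsection{Making every vertex safe}

By Lemma~\ref{lem:connect}, $G$ has a connecting coloring, and we may assume that it colors every arc of $G$. Regard it as a coloring of $D$. By Lemma~\ref{lem:extend}, it remains to deal with the bad vertices.

Suppose that $t$ is in-bad, say with red in-arcs. Blue paths between vertices of $V_2$ avoid $t$, so every separating set is left by an arc of $G$ not incident with $t$. Hence any two in-arcs of $t$ form an in-fork of $G$, and any two out-arcs of $t$ in $G$ form an out-fork.

If $t$ had three in-neighbors, each would have out-degree two in $G$. At least three arcs run among them, so only arcs into $t$ would leave this separating triple, which is impossible. Thus $N^-(t)=\{a,c\}$, where $N^+_G(a)=\{c,t\}$ and $N^+_G(c)=\{t,y\}$.

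\begin{claim}\label{clm:both}
If $d^+_G(t)\ge2$, then $D$ has a strong arc decomposition.
\end{claim}

\begin{proof}
Take an out-fork $ta^*,tc^*$, named so that $N^-_G(a^*)=\{c^*,t\}$ and $N^-_G(c^*)=\{t,y^*\}$. The vertices $a,c\in L$ and $a^*,c^*\in U$ are distinct; let $M$ be the rest of $V_2$. Let $P$ be a blue $(c,c^*)$-path. It avoids $t$, and hence also $a$ and $a^*$, and it contains $y$ and $y^*$. Discard the coloring and use the following one:
\begin{itemize}
\item red: the cycle $a\,c\,t\,c^*a^*a$ and the paths $a^*m\,a$ for $m\in M$;
\item blue: $P$, the path $c^*a\,t\,a^*c$ and the paths $c^*m\,c$ for $m\in M\setminus V(P)$.
\end{itemize}
These arcs exist by \eqref{eq:dom} and its reverse, and no arc gets both colors. The coloring is connecting and $t$ is safe. Every other vertex of $V_1$ has at most one colored in-arc and one colored out-arc, so it is safe too. Apply Lemma~\ref{lem:extend}.
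\end{proof}

We may therefore assume that each in-bad vertex $t$ has a single out-arc $tb$ in $G$. Here $b\in W$, since two arcs of $G$ leave $\{a,c,t\}$. Symmetrically, each out-bad vertex has in-degree one and out-degree two in $G$.

There is at most one in-bad vertex. Indeed, let $t'$ be a second one, with $N^+_G(a')=\{c',t'\}$. Then $a\ne a'$, so we may assume that $a$ dominates $a'$. This forces $a'=c$, although $c$ dominates $t$ in $G$ and $a'$ does not. Likewise there is at most one out-bad vertex. We denote it by $t^*$, if it exists, and its out-fork by $t^*a^*,t^*c^*$. Note that $t^*\ne t$.

\begin{claim}\label{clm:apart}
If both $t$ and $t^*$ exist, then every arc of $D$ from $\{a,c\}$ to $t^*$ lies in $G$.
\end{claim}

\begin{proof}
Suppose that $xt^*\in A(D)\setminus A(G)$ with $x\in\{a,c\}$. By Lemma~\ref{lem:fork}(iii) with $s'=a^*$, the digraph $G-xt+xt^*$ is a frame of $D$. It has no new intact vertex, because $t^*$ has two out-neighbors in $U$ and so is not in-rigid. It has as many arcs as $G$, and neither $t$ nor $t^*$ has degree three in it. This contradicts the choice of $G$.
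\end{proof}

\begin{claim}\label{clm:repair}
Take any connecting coloring of $D$ that colors all arcs of $G$ and in which $t$ is in-bad. Suppose that no colored arc outside $G$ has its tail in $\{a,c,t\}$. Then there is a connecting coloring in which $t$ is safe. It differs from the given one only inside $V_2$, at $t$, and possibly at one vertex $s$ that is in-rigid on $ac$ and is also safe afterwards. Each newly colored arc leaves $t$ or joins $a$ and $s$.
\end{claim}

\begin{proof}
Let $at,ct$ be red. The sets $\{a\}$, $\{c\}$ and $\{a,c,t\}$ show that $ac,cy$ are blue and $tb$ is red. Since $t$ has a second out-neighbor in $D$, one of three cases occurs.

\smallskip\noindent\textbf{Case 1:} $tc\in A(D)$. Make $ac$ red and $at,tc$ blue. The red path $act$ replaces $at$, and the blue path $atc$ replaces $ac$.

\smallskip\noindent\textbf{Case 2:} $tw\in A(D)$ for some $w\in W-b$. Then $t$ has four neighbors, so $|V_2|\ge5$ by \eqref{eq:max}. The only colored arcs leaving $\{a,c\}$ are the red arcs $at,ct$ and the blue arc $cy$. So within $D-\{a,c\}$, all of $W$ is reached from $t$ in red and from $y$ in blue. Apply Lemma~\ref{lem:recolor}(ii), keeping the colors of all arcs not mentioned there.

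\smallskip\noindent\textbf{Case 3:} $N^+(t)=\{a,b\}$. Then $t$ is in-rigid and intact in $G$. By Lemma~\ref{lem:rigid}, $y$ is another vertex $s$ that is in-rigid on $ac$, say with $N^+(s)=\{a,b'\}$. The arc $as$ is uncolored, and $sb'\in A(G)$ since two arcs of $G$ leave $\{a,c,t,s\}$. Every monochromatic path of length two through $t$ or $s$ is red and goes from $a$ or $c$ to $b$, or is blue and goes from $c$ to $a$ or $b'$. Make the path $c\,s\,a\,t\,b$ red and the path $c\,t\,a\,s\,b'$ blue. This preserves all those connections and makes $s$ safe.

\smallskip
In each case $t$ ends with an in-arc and an out-arc of each color.
\end{proof}

If $t^*$ exists, apply the reverse of Claim~\ref{clm:repair} to it first. Suppose that $t$ also exists. A second vertex $s^*$ involved in this repair has the in-neighbor $a^*\in U$, so $s^*\ne t$, and the colors at $t$ have not changed. Each newly colored arc enters $t^*$ or joins $a^*$ and $s^*$. By Claim~\ref{clm:apart}, none has its tail in $\{a,c,t\}$. So Claim~\ref{clm:repair} applies to $t$, as it also does when $t^*$ does not exist. Now every vertex of $V_1$ is safe, and Lemma~\ref{lem:extend} gives a strong arc decomposition of $D$. \qed

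\section{Concluding remarks}

The exceptions enter the proof at only two points. The family $\mathcal E$ comes from the exception in Theorem~\ref{thm:multi}, and (O1) and (O2) come from Lemma~\ref{lem:rigid}. If no vertex of $V_1$ has in-degree and out-degree both equal to two, then there are no rigid vertices. In that case (C1), Lemma~\ref{lem:rigid} and Case~3 can be omitted, and what remains shows that a 2-arc-strong split digraph with $|V_2|\ge5$ has a strong arc decomposition.

\appendix
\section*{Appendix}

\section{Proof of Theorem~\ref{thm:main} when $|V_2|\le3$}

\begin{proposition}
A 2-arc-strong split digraph that satisfies \eqref{eq:max} and has $|V_2|\le3$ has a strong arc decomposition.
\end{proposition}

\begin{proof}
We follow the idea of \cite{AHLQW}. By \eqref{eq:max}, each $t\in V_1$ has exactly two neighbors $x,z$ and forms a 2-cycle with each. Replace $t$ by new arcs $xz$ and $zx$. Doing this for all $t$ gives a 2-arc-strong semicomplete multi-digraph, which has a decomposition by Theorem~\ref{thm:multi}. This gives a connecting coloring of $D$.

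If some $t$ is not safe, then its four arcs have the same color, say red. Name its neighbors so that $xz\in A(D)$, and make $xz$ red and $xt,tz$ blue. The coloring stays connecting, $t$ becomes safe, and no other vertex of $V_1$ is affected. Repeat this, and apply Lemma~\ref{lem:extend}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main} when $D$ is $S_4$-like}

Labels are taken modulo $4$. Besides the rotations $i\mapsto i+1$, we use two symmetries of $S_4$, each of which also reverses all arcs.
\begin{itemize}
\item The symmetry $\sigma\colon i\mapsto1-i$ fixes $01$, exchanges $12$ with $30$, and exchanges $02$ with $31$. In Table~\ref{tab:types} it exchanges $u$ with $v$ and preserves types.
\item The symmetry $\tau\colon i\mapsto2-i$ fixes $02$. For $u$, it exchanges types (ii) and (iii), and types (iv) and (v).
\end{itemize}

\begin{proposition}\cite{AHLQW}
No member of $\mathcal E$ has a strong arc decomposition.
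\end{proposition}

\begin{proof}
Replacing the arc $31$ by a vertex $v$ of type (iii) preserves a decomposition: give $3v,v1$ the color of $31$, and give the other two arcs at $v$ the other color. The same holds for $02$ and $u$. So it suffices to treat members with both $u$ and $v$. Suppose that one of them has a decomposition.

\smallskip\noindent\textbf{Case 1:} Neither vertex has type (v). We use two facts.
\begin{itemize}
\item If $u$ has type (iii), then $u2$ and $12$ are the only arcs entering $2$. Otherwise $0u$ and $12$ are the only arcs entering $\{2,u\}$.
\item The arc $0v$ exists only if $v$ has type (ii). It then has the color of $30$, since both differ from $3v$. The arc $v1$ has the other color, since only $v1$ and $30$ leave $\{3,v\}$.
\end{itemize}
Suppose that $12$ and $30$ have different colors. Let $X=\{0,u\}$ if $u$ has type (iii), and $X=\{0\}$ otherwise. Every arc leaving $X$ other than $01$ has the color of $30$, so $01$ has the color of $12$. By $\sigma$, it also has the color of $30$, a contradiction.

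So let $12$ and $30$ both be red. A blue arc leaving $\{1,3,v\}$ must be $1u$ or $v0$, and by $\sigma$ we may take it to be $1u$. Then $u$ has type (iii), $0u$ is red and $u2$ is blue. The only arc leaving $0$ that can be blue is $01$. Hence the red arc leaving $\{0,u\}$ is $0v$, and $v1$ is blue. Now no red arc enters $1$, a contradiction.

\smallskip\noindent\textbf{Case 2:} One vertex has type (v). By $\sigma$, assume that $u$ has type (v) and $v$ has type (iii). Let $01$ be red. The arcs entering $\{1,v\}$ and $\{1,3,v\}$ show that $3v$ and $23$ are blue. The arcs entering $v$ and $3$ then show that $1v$ and $13$ are red. So $12$ is blue and $u2$ is red. Now both arcs leaving $\{0,u\}$ are red, a contradiction.
\end{proof}

\begin{proposition}
Let $D$ be a 2-arc-strong $S_4$-like split digraph that satisfies \eqref{eq:max}. If $D$ has no strong arc decomposition, then it is isomorphic to a member of $\mathcal E$.
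\end{proposition}

\begin{proof}
As $D[V_2]$ is semicomplete, it is $S_4$ with at most one arc of each 2-cycle missing. After a rotation, the set of missing arcs is $\emptyset$, $\{02\}$ or $\{02,31\}$. If $02$ is missing, fix a path $0u2$ with $u\in V_1$. If $31$ is missing, fix a path $3v1$ with $v\in V_1$. By \eqref{eq:max}, $u\ne v$.

Each row of Table~\ref{tab:col} gives a connecting coloring in which all vertices of $V_1$ are safe. In it, a missing arc of $S_4$ stands for its fixed path. By Lemma~\ref{lem:extend}, no row applies to $D$. (Several of these colorings also occur in \cite{AHLQW,BGY}.)

\begin{table}[H]
\centering
\begin{tabular}{c|l|l|l}
row & hypothesis & red walks & blue walks\\ \hline
1 & $1s,\ s0$ & $0231s0$ & $0120,\ 130$\\
2 & $0s,\ 2s,\ s0,\ s2$ & $0130,\ 02s0$ & $2312,\ 20s2$\\
3 & $0s,\ 1s,\ s1,\ s2$ & $0s120,\ 131$ & $01s230$\\
4 & $0s,\ 3s,\ s3,\ s2$ & $0s3120$ & $0130,\ 3s23$\\
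5 & $0s,\ 1s,\ 2s,\ s0,\ s2$ & $012s0,\ 130$ & $231s2,\ 20s$\\ \hline
6 & $v$ has type (i) & $0u230,\ 3v13$ & $0120,\ 1v3u0$\\
7 & $v$ has type (ii) & $01230$ & $0v13u20$\\
8 & $v$ has type (iv) & $0u230,\ 3v13$ & $012v3u0$\\
9 & $v$ has type (v) & $0u230,\ 3v12$ & $01v20,\ 13u0$
\end{tabular}
\caption{In rows 1--5, $s$ is a vertex of $V_1\setminus\{u,v\}$ with the listed arcs. Rows 3--5 avoid the arc $02$, so they also apply with $s=u$. In rows 6--9, $u$ has type (v).}\label{tab:col}
\end{table}

Suppose that $s\in V_1\setminus\{u,v\}$. By row 1 and its rotations, $N^+(s)$ is disjoint from $\{i-1:i\in N^-(s)\}$. Both sets have at least two elements, so they are complementary pairs. Up to rotation, either $N^-(s)=N^+(s)=\{0,2\}$, or $N^-(s)=\{0,1\}$ and $N^+(s)=\{1,2\}$. Then row 2 or row 3 applies. Hence $V_1\subseteq\{u,v\}$.

Suppose that $u$ exists. By \eqref{eq:max} it is adjacent to at most one of $1$ and $3$. If it is adjacent to neither, it has type (i). Otherwise let $j\in\{1,3\}$ be its neighbor. By rows 3 and 4, only one arc joins $j$ and $u$, and by $\tau$ we may assume that it is $ju$. Then $N^+(u)=\{0,2\}$, and $N^-(u)$ is $\{0,j\}$ or $\{0,2,j\}$. For $j=3$ this is type (v). For $j=1$ it is type (iii), since row 5 excludes the second possibility. So $u$ has one of the five types, and by $\sigma$ so does $v$, if it exists.

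Finally, if both exist and $u$ has type (v), then rows 6--9 force $v$ to have type (iii). By $\sigma$, the same holds with $u$ and $v$ exchanged. Thus $D\in\mathcal E$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\end{document}
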